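\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Call}{\mathsf{C}}
\newcommand{\Otm}{\mathsf{O}}
\newcommand{\BS}{\mathsf{BS}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Distributions of martingales with bounded\\ non-degenerate volatility,\\
with application to calibration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\small We characterise the distributions at a fixed time of positive
martingales whose volatility is bounded above and away from zero. This gives
an explicit necessary and sufficient condition for finitely many implied
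volatility smiles to be fitted by such a model. Whenever a fit exists, it
can be achieved exactly by a local volatility that takes only two values.}

\medskip
{\small {\bf Key words}: local volatility model, calibration, doubling
measure, Harnack inequality, parabolic measure, two-valued volatility}
\end{abstract}

\section{Introduction}

An {\it elliptic model} is a price process, defined on some filtered
probability space with a Brownian motion $W$, such that
\begin{equation}
\label{model}
dS_t=\sigma_tS_tdW_t,\qquad 0<\sigma_-\leq\sigma_t\leq\sigma_+<\infty,
\end{equation}
where $\sigma_t$ is progressively measurable and $\sigma_\pm$ are constants.
We write $X_t=\log S_t$ and take $S_0=1$ unless stated otherwise. If
$\sigma_t=\sigma(t,S_t)$ for a Borel function $\sigma$, then (\ref{model})
is a local volatility model (LVM). Two-sided bounds on volatility are a
customary hypothesis in the analysis of LVM, and they define the uncertain
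volatility model of \cite{ALP}.

Gairat and Shcherbakov \cite{GS} used Skew Brownian motion to compute option
prices in the LVM whose volatility equals $\sigma_1$ above a threshold and
$\sigma_2$ below it. They proposed it as a benchmark for the approximations
used in calibration (see also \cite{GS2} and \cite{Pigato}). Calibration is
the inverse problem: smiles are given at finitely many maturities, and a
model has to be found. Constructions include tiled volatility \cite{LS},
optimal transport \cite{GLW} and the Bass model \cite{AMP}. This paper
determines exactly which smiles can be fitted by an elliptic model.

Without restrictions on the martingale, the marginal laws only need to
increase in convex order (\cite{Strassen}). An upper bound on the volatility
leads to Skorokhod embedding in bounded time, for which separate necessary
conditions and sufficient conditions are given in \cite{AHS}, and a
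sufficient condition in \cite{Eldan}. For prescribed $\sigma_\pm$, the
duality of \cite{TT} gives an implicit test, which requires solving a
control problem for every payoff.

In the language of parabolic equations, the question is which measures can
be time slices of fundamental solutions in non-divergence form. Three facts
are known about such measures. They can be singular (\cite{FK}), they are
locally doubling (\cite{SY}), and they obey Gaussian bounds relative to an
adjoint solution (\cite{Esc}). To our knowledge, no explicit necessary and
sufficient condition has been available, even for one maturity.

We prove that, apart from Gaussian tails, there is exactly one constraint.
It is a Harnack inequality for the masses of intervals, with an exponent
strictly less than $2$. For several maturities, the only further constraint
is that forward implied variances are bounded above and away from zero. We
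also show that two volatility values always suffice, if the threshold of
\cite{GS} is replaced by a Borel subset of space-time.

Necessity follows from a stopping argument in a sequence of expanding boxes,
in the spirit of \cite{SY}. For sufficiency we factor the law into a
doubling measure and a unimodal weight. The doubling measure is produced by
the stochastic localization of \cite{Eldan}. The weight is produced, up to a
bounded factor, by a mixture of processes that slow down on leaving a
corridor. The bounded factor is then removed by a change of measure, which
is controlled by the coincidence argument of Karlin and McGregor \cite{KM}.
The reduction to two values uses convex integration (\cite{MS}).
Oscillations in time of the same type are used in \cite{DL} to disprove
Sobolev estimates.

Section~\ref{main} states the result for one maturity, and
Section~\ref{finance} the results on calibration. All proofs are in
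Section~\ref{proofs}. Section~\ref{examples} contains two examples, one of
which shows that the exponent $2$ cannot be allowed. Section~\ref{note}
records what remains open.

\section{Attainable distributions}
\label{main}

Throughout, a {\it law} is a probability measure $\mu$ on $\R$, and it is
{\it normalised} if $\int e^x\mu(dx)=1$. A normalised law is
{\it attainable} if it is the law of $X_T$ in some elliptic model. By a
linear change of time, this property does not depend on $T>0$.

If $\mu$ has full support, define
$$m(x,r)=\mu[x-r,x+r],\qquad N(x,r)=1+\log\frac{m(x,2r)}{m(x,r)}.$$

\begin{definition}
A law $\mu$ has the Harnack property if it has full support and there are
$L\geq1$ and $\gamma\in[1,2)$ such that
\begin{equation}
\label{H}
\log\frac{m(x,r)}{m(y,\rho)}\leq
L\left[\left(\frac Rr\right)^{\gamma}N(x,r)+\log\frac R\rho\right]
\end{equation}
whenever $r,\rho>0$ and $\max(|x-y|,2r,\rho)\leq R\leq1+|x|$.
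\end{definition}

A non-zero locally finite measure $\lambda$ on $\R$ is {\it doubling} if
$\ell(x,r)=\lambda[x-r,x+r]$ satisfies $\ell(x,2r)\leq C\ell(x,r)$ for all
$x$ and $r$.

\begin{theorem}
\label{T1}
For a normalised law $\mu$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\mu$ is attainable.
\item[(b)] $\mu$ has the Harnack property, and for some $L\geq1$ and all
$x\geq L$
\begin{equation}
\label{G}
\mu[x,\infty)\ \mbox{ and }\ \mu(-\infty,-x]\ \mbox{ belong to }\
\left[e^{-Lx^2},e^{-x^2/L}\right].
\end{equation}
\item[(c)] $\mu=e^{-V}\lambda$, where $\lambda$ is doubling and $V$ is a
continuous function with the following properties for some $L\geq1$ and
$\gamma\in[1,2)$. We have $V(0)=0$ and $V(x)\leq L(1+x^2)$. On $[0,\infty)$
the function $V$ is non-decreasing, and for $0<r\leq R\leq x$
\begin{equation}
\label{V}
R^2+V(x+R)-V(x)\leq L\left(\frac Rr\right)^{\gamma}\big(1+V(x)-V(x-r)\big).
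\end{equation}
The same holds for the function $x\mapsto V(-x)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{T1} is related to known results as follows. Statement (c)
contains the local doubling property, proved for parabolic equations in
Theorem~1.1 of \cite{SY}. It also gives the converse: on a bounded interval,
every doubling measure is proportional to an attainable law
(Section~\ref{examples}). This is a parabolic counterpart of the
Beurling--Ahlfors theorem \cite{BA}, by which doubling measures are the
derivatives of boundary values of quasiconformal maps. The factorisation in
(c) is in the spirit of the bounds of \cite{Esc}, which correspond to $V$
being of order $x^2$. That order of growth alone is not sufficient.

\section{Application in finance}
\label{finance}

\subsection{Calibration to finitely many smiles}

Fix maturities $0=T_0<T_1<\dots<T_n$ and normalised laws
$\mu_1,\dots,\mu_n$. Interest rates are zero. For a measure $\nu$ and a
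log-strike $k$, the call price is
$\Call_\nu(k)=\int(e^x-e^k)^+\nu(dx)$. Let $\BS(x,k,v)$ be the
Black--Scholes call price with log-spot $x$ and total variance $v$. The
total implied variance $w_i(k)$ is defined by
$\BS(0,k,w_i(k))=\Call_{\mu_i}(k)$, and $w_0=0$. A model {\it fits} the data
if $X_{T_i}$ has law $\mu_i$ for every $i$.

\begin{theorem}
\label{T2}
The data are fitted by an elliptic model if and only if
\begin{enumerate}
\item[1)] there is $L$ such that $L^{-1}\leq w_i(k)-w_{i-1}(k)\leq L$ for
all $k\in\R$ and $i=1,\dots,n$, and
\item[2)] every $\mu_i$ has the Harnack property.
\end{enumerate}
\end{theorem}

Since $m(x,r)$ is the price of a digital spread, both conditions are stated
directly in terms of option prices.

\subsection{Calibration by a two-valued local volatility}

\begin{theorem}
\label{T3}
Suppose that the data are fitted by a model (\ref{model}), and let
$0<\sigma_1<\sigma_-$ and $\sigma_2>\sigma_+$. Then there is a Borel set
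$D\subset[0,T_n]\times(0,\infty)$ such that the LVM with
$$\sigma(t,S)=\sigma_11_{\{(t,S)\in D\}}+\sigma_21_{\{(t,S)\notin D\}}$$
fits the data. They are also fitted by a LVM with
$\sigma_1\leq\sigma\leq\sigma_2$ in which $\sigma$ is smooth between
maturities.
\end{theorem}

Thus conditions 1) and 2) of Theorem~\ref{T2} also characterise the smiles
of two-valued LVM.

\section{Proofs}
\label{proofs}

We denote by $c$ and $C$ positive constants that may change from line to
line. For functions or measures, $f\asymp g$ means $cg\leq f\leq Cg$. A
doubling measure satisfies
$$\ell(y,R)\leq C\left(1+\frac{R+|x-y|}{r}\right)^C\ell(x,r),$$
which we use without comment. Models with common volatility bounds can be
mixed at time zero, and concatenated at stopping times. All families of
models below depend measurably on their parameters.

We use three known results.
\begin{itemize}
\item A one-dimensional equation with bounded Borel coefficients, whose
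diffusion coefficient is bounded away from zero, has a weak solution that is
unique in law (\cite{SV}, Exercise 7.3.3, and Girsanov's theorem). Hence an
elliptic LVM is strong Markov and has the martingale representation property.
\item A weakly continuous family of probability measures that solves a
Fokker--Planck equation with bounded Borel coefficients is the family of
marginals of a solution of the corresponding martingale problem
(\cite{Figalli}, Theorem 2.6).
\item If two finite measures have the same mass and mean, and the call
prices of the second dominate those of the first, then a mean-preserving
kernel maps the first to the second (\cite{Strassen}).
\end{itemize}

We also use four lemmas, which are proved in Section~\ref{lemmas}.

\begin{lemma}
\label{L1}
Consider an elliptic model on $[0,T]$. Let $t\leq T$, let $\tau$ be a
stopping time and let $s=t-\tau$. On $\{\tau<t\}$,
\begin{align}
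\P(|X_t-X_\tau|\geq R\mid\F_\tau)&\leq Ce^{-cR^2/s},\label{up}\\
\P(|X_t-y|\leq\rho\mid\F_\tau)&\geq
c\min(1,\rho/\sqrt s)^Ce^{-C(X_\tau-y)^2/s},\label{low}
\end{align}
where the constants depend only on $\sigma_\pm$ and $T$.
\end{lemma}

A {\it call surface} is a continuous function $\Call(t,k)=\Call_{p_t}(k)$ on
$[0,T_n]\times\R$, where the $p_t$ are normalised laws and $p_0=\delta_0$.
Let $\A=\frac12(\partial_k^2-\partial_k)$.

\begin{lemma}
\label{L2}
1) Let $\Call$ be a call surface. Suppose that, for
$t\notin\{T_0,\dots,T_n\}$, the distributions $\partial_t\Call$ and
$\A\Call$ are locally integrable and
$\partial_t\Call=\sigma^2(t,e^k)\A\Call$, where $\sigma$ is Borel and lies
between two positive constants. Then $X_t$ has law $p_t$ in the LVM with
volatility $\sigma$.

2) Under the assumptions of Theorem~\ref{T3} there is a call surface with
$p_{T_i}=\mu_i$ which, between maturities, is smooth and satisfies
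\begin{equation}
\label{strict}
\sigma_1^2\A\Call<\partial_t\Call<\sigma_2^2\A\Call.
\end{equation}
\end{lemma}

\begin{lemma}
\label{L3}
Let $\nu$ be the law of $X_T$ in a model (\ref{model}). Let $f\nu$ be a law,
where $f$ is Borel and $\sup f\leq\kappa\inf f$. Then $f\nu$ is the law of
$X_T$ in a model started from $\int e^xf\,d\nu$, with volatility in
$[\sigma_-/(2\kappa^3),2\kappa^3\sigma_+]$.
\end{lemma}

\begin{lemma}
\label{L4}
Let $\lambda$ be doubling and let $\bar v>0$. For $x\in\R$ and
$0<v\leq\bar v$ there are laws $\K_v(x,\cdot)$ such that
\begin{equation}
\label{kernel}
ce^{-(y-x)^2/v}\frac{\lambda(dy)}{\ell(x,\sqrt v)}\leq\K_v(x,dy)\leq
Ce^{-(y-x)^2/(4v)}\frac{\lambda(dy)}{\ell(x,\sqrt v)}.
\end{equation}
For every $s>0$, $\K_v(x,\cdot)$ is the law of $X_s$ in a model with $X_0=x$
and volatility $\asymp\sqrt{v/s}$. The constants depend only on $\lambda$
and $\bar v$.
\end{lemma}

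\subsection{Proof of Theorem \ref{T1}}

\subsubsection{Proof that (a) implies (b)}

Full support and (\ref{G}) follow from Lemma~\ref{L1} with $\tau=0$. Fix
$x,y,r,\rho,R$ as in (\ref{H}). We will choose $\delta\in(0,1]$ and then
$B\geq1$, depending only on $\sigma_\pm$ and $T$. Put
$\gamma=2-\log_2(1+\delta)$ and $\Lambda=BN(x,r)$, and for $j\geq0$
$$R_j=\tfrac32\,2^jr,\qquad s_j=\frac{r^2(1+\delta)^j}{\Lambda},\qquad
\Lambda_j=\frac{R_j^2}{s_j}=\tfrac94\,2^{\gamma j}\Lambda,$$
$$t_j=(T-s_j)^+,\qquad u_j=\P(|X_{t_j}-x|\leq R_j).$$
We first show that
\begin{equation}
\label{uj}
u_j\geq m(x,r)/2\quad\mbox{for all }j\geq 0.
\end{equation}

Let $E$ be the event that $|X-x|=R_0$ at some time in $[t_0,T)$, and let
$\tau$ be the first such time. By (\ref{up}), on $E$ the conditional
probability of $|X_T-X_\tau|\geq r/2$ is at most $p=Ce^{-c\Lambda}$. For
large $B$ we have $p\leq1/2$, so $\P(E)\leq2m(x,2r)$. Therefore
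\begin{equation}
\label{step0}
m(x,r)\leq u_0+p\P(E)\leq u_0+Ce^{-(cB-1)N(x,r)}m(x,r).
\end{equation}

Next, let $E_j$ be the event that $|X-x|=R_{j+1}$ at some time in
$[t_{j+1},t_j)$, and let $\tau$ be the first such time. On $E_j$ we have
$t_j-\tau\leq\delta s_j$ and $s_j\leq T-\tau\leq2^{j+1}r^2$. Apply
(\ref{up}) at time $t_j$ and (\ref{low}) at time $T$. Since
$\Lambda_j\geq j+1$, we get
$$u_j\leq u_{j+1}+Ce^{-c\Lambda_j/\delta}\P(E_j),\qquad
m(x,r)\geq e^{-C_1\Lambda_j}\P(E_j),$$
with constants independent of $\delta$ and $B$. Choose $\delta$ so that
$c/\delta\geq C_1+1$. Then $u_j\leq u_{j+1}+Ce^{-\Lambda_j}m(x,r)$. Summing
these inequalities and using (\ref{step0}) gives (\ref{uj}) for large $B$.

Let $J$ be the least integer with $2^Jr\geq R$. Then
$\sqrt{s_J}\leq R_J\leq3R$ and $\Lambda_J\leq9(R/r)^\gamma\Lambda$. So
(\ref{H}) follows from
\begin{equation}
\label{goal}
m(y,\rho)\geq c(\rho/R)^Ce^{-C\Lambda_J}m(x,r).
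\end{equation}
If $s_J\leq T$, this is (\ref{low}) with $\tau=t_J$, combined with
(\ref{uj}). Otherwise let $j\leq J$ be the first index with $s_j>T$. Then
$t_j=0$, and $u_j>0$ forces $|x|\leq R_j$. If $j=0$, this gives
$|x|\leq\frac34(1+|x|)$, that is, $|x|\leq3$. If $j\geq1$, it gives
$x^2\leq\Lambda_js_j\leq2T\Lambda_J$. In both cases
$y^2\leq(1+2|x|)^2\leq C\Lambda_J$. Since $\sqrt T\leq3R$, inequality
(\ref{goal}) follows from (\ref{low}) with $\tau=0$.

\subsubsection{Proof that (b) implies (c)}

Conditions (\ref{H}) and (\ref{G}) are invariant under reflection, so we
state one-sided assertions for the positive half-line only. We may use the
same $L$ in both conditions. The implication rests on two propositions.

\begin{prop}
\label{P1}
Assume (b).

1) For $x\geq0$ and $0<r\leq R$,
\begin{equation}
\label{one}
\mu[x,x+R]\leq C(R/r)^C\mu[x,x+r].
\end{equation}

2) Let $q=1+1/(8L)$ and let $M\geq2$ be large enough. Suppose that
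$N(x,r)>M$, and put $D_i=\log(m(x,2^ir)/m(x,r))$. Then
\begin{equation}
\label{growth}
D_i\geq q^{i-l}D_l\geq(M-1)q^{i-1}\quad\mbox{for }1\leq l\leq i,\
2^ir\leq1.
\end{equation}
Moreover, $N(x,r)\leq M$ for all small $r$, locally uniformly in $x$, and
$\mu$ has no atoms.

3) For $0<r\leq x/2$,
\begin{equation}
\label{far}
x^2\leq C(x/r)^\gamma N(x,r).
\end{equation}
Also, $\mu[x,\infty)\leq C\mu[x,x+1/4]$ for $x\geq0$.
\end{prop}

{\it Proof of Proposition \ref{P1}.}
1) For $i\geq0$ let $J_i=[x+2^{i-1}r,x+2^ir]$ and
$b_i=\log(\mu(J_i)/\mu[x,x+r])$. For $i\geq1$ apply (\ref{H}) to the
intervals $J_i$ and $[x,x+r]$, taking for $R$ three times the radius of
$J_i$. The double of $J_i$ lies in $J_{i-1}\cup J_i\cup J_{i+1}$, so
$$b_i\leq9L\big(\max(b_{i-1},b_i,b_{i+1})-b_i\big)+21Li.$$
The sequence $b_i$ is bounded above, so $b_i-21Li$ attains its maximum. If
this happens at $i=0$, the maximum is at most $0$. If it happens at
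$i\geq1$, the bracket above is at most $21L$, and the maximum is at most
$189L^2$. Summing the resulting bounds on $\mu(J_i)$ gives (\ref{one}).

2) If $2^{i+1}r\leq1$, apply (\ref{H}) to the intervals with centre $x$ and
radii $2^ir$ and $r$, with $R=2^{i+1}r$. This gives
$D_i\leq L[4(1+D_{i+1}-D_i)+i+1]$, that is,
$$D_{i+1}\geq\left(1+\frac1{4L}\right)D_i-\frac{i+5}4.$$
Take $M$ such that $(M-1)q^{i-1}\geq2L(i+5)$ for all $i\geq1$. Since
$D_1>M-1$, induction gives $D_{i+1}\geq qD_i$, which is (\ref{growth}).

For $x$ in a compact set and $\rho\leq1$, (\ref{H}) with $y=x$, $r=1/2$ and
$R=1$ gives $m(x,\rho)\geq c\rho^L$. Hence $D_i\leq C+Li$ for the largest
$i$ with $2^ir\leq1$. This contradicts (\ref{growth}) if $r$ is small.
Finally, an atom at $z$ would give $N(z+2r,r)\to\infty$ as $r\to0$.

3) Put $Z=(x/r)^\gamma N(x,r)\geq1$. We may assume $x\geq L$. By
(\ref{one}),
$$\mu[x,(i+1)x]\leq e^{C_iZ}m(x,r),\quad i\geq2.$$
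We claim that $m(ix,x/2)\geq e^{-C_iZ}m(x,r)$ for $i\geq2$. For $i=2$ this
is (\ref{H}) with $R=x$. If it holds for $i$, then $N(ix,x/2)\leq C_iZ$ by
the last display, and (\ref{H}) with $R=x$ gives it for $i+1$. Consequently
$\mu[x,\infty)\leq e^{C_iZ}\mu[(i-1)x,\infty)$. Fix $i$ with
$(i-1)^2\geq2L^2$. Then (\ref{G}) gives $x^2\leq CZ$.

Now let $r=1/4$. By (\ref{far}), $N(x,r)\to\infty$ as $x\to\infty$. By
(\ref{one}), $m(x,2r)\leq\mu[x-2r,x-r]+Cm(x,r)$. Hence
$\mu[x-2r,x-r]\geq2\mu[x-r,x]$ for large $x$. The last assertion follows by
summation for large $x$, and from full support for bounded $x$.
Proposition~\ref{P1} is proved.

\begin{prop}
\label{P2}
Assume (b). Then $\mu=e^{-V}\lambda$, where $\lambda$ is doubling, $V$ is
continuous, $V(0)=0$, and $V$ is non-increasing on $(-\infty,0]$ and
non-decreasing on $[0,\infty)$.
\end{prop}

{\it Proof of Proposition \ref{P2}.}
Grid intervals of generation $0$ are the intervals $[l/4,(l+1)/4)$,
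$l\in\mathbb Z$. Each grid interval $P$ is divided into eight equal
children $P_1,\dots,P_8$, numbered away from the origin. Let $I^+$ be the
right neighbour of $I$ of the same generation. Let $11I$ be the concentric
interval that is $11$ times longer than $I$.

Call a grid interval $I$ {\it calm} if $N(x,r)\leq M$ whenever $r\leq|I|$
and ${\rm dist}(x,I)\leq|I|$. Otherwise call it {\it steep}, and call a
violating pair $(x,r)$ a witness. If $I$ is calm, then so is every interval
of the next generation that lies in $I$ or touches it. Adjacent calm
intervals of one generation have comparable $\mu$-masses. By Part 2) of
Proposition~\ref{P1}, the maximal calm intervals form a locally finite
partition of $\R$.

\medskip
{\it Step 1: choice of constants.}
By (\ref{one}) there is $\eta\in(0,1/8]$ such that
$\mu(P_i^+)\geq\eta\mu(P^+)$ for all $P\subset[0,\infty)$ and all $i$. We
claim that, for $M$ large enough,
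\begin{equation}
\label{drop}
\mu(P_3)\geq\mu(P^+)\quad\mbox{if $P_6$ is steep.}
\end{equation}
Write $P=[a,a+8u)$ and let $(x,r)$ be a witness for $P_6$, so that
$x\in[a+4u,a+7u]$. Take $i\geq1$ with $u<2^ir\leq2u$. By (\ref{one}) and
(\ref{growth}),
$$\mu(P^+)\leq C2^{Ci}m(x,r),\qquad
e^{(M-1)q^{i-1}}m(x,r)\leq m(x,2u)\leq C\mu(P_3).$$
The constants do not depend on $M$, so (\ref{drop}) follows. Fix such an $M$.

\medskip
{\it Step 2: a doubling measure.}
Give $\lambda$-mass $1$ to each interval of generation $0$. On a maximal
calm interval, let $\lambda$ be proportional to $\mu$. If $P$ is steep, give
the fraction $1-7\eta$ of its mass to one child and the fraction $\eta$ to
each of the others. The favoured child is $P_6$ if $P_6$ is calm, and $P_2$
otherwise. (Giving equal weights to the two end children is a classical
device for constructing doubling measures.)

Fix a grid point, and follow the ratio of the $\lambda$-masses of the two
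intervals that meet there through successive generations. When the point
first appears, the intervals are siblings or belong to generation $0$, so
the ratio is $\asymp1$. While both intervals are steep, the ratio does not
change. As soon as one is calm, both intervals of the next generation are
calm, and this step changes the ratio by a bounded factor. From then on the
ratio is a fixed multiple of the ratio of the $\mu$-masses, which is
$\asymp1$. Thus adjacent intervals of one generation have comparable
$\lambda$-masses. Since all masses in generation $0$ are equal, $\lambda$ is
doubling.

The density $h=d\mu/d\lambda$ is constant on each maximal calm interval.
Comparing small grid intervals at a common endpoint shows that its values on
adjacent maximal calm intervals are comparable.

\medskip
{\it Step 3: bounds on $h$.}
We show that, on every grid interval $I\subset[0,\infty)$,
\begin{equation}
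\label{hb}
c\,\frac{\mu(I^+)}{\lambda(I)}\leq h\leq C\,\frac{\mu(11I)}{\lambda(I)}.
\end{equation}
If $I$ is calm, then $h=\mu(I)/\lambda(I)$ and (\ref{one}) applies. Let $I$
be steep and let $J\subset I$ be a maximal calm interval.

Consider $\mu(P^+)/\lambda(P)$ as $P$ descends from $I$ to $J$. It does not
decrease on passing to a child of weight $\eta$, by the choice of $\eta$. It
does not decrease on passing to a favoured $P_2$, by (\ref{drop}). A
favoured $P_6$ is calm, so it can occur only at the last step, which costs
at most a factor $\eta$. The lower bound for $I$ thus follows from that for
$J$.

For the upper bound, let $P$ be the parent of $J$, with $|P|=8^{-g}|I|$, and
let $(x,r)$ be a witness for $P$. Take $i\geq1$ with $2|P|\leq2^ir<4|P|$.
The interval with centre $x$ and radius $2^ir$ contains $J$. The one with
radius $2^{i+3g}r<1$ lies in $11I$. By (\ref{growth}),
$$\log\frac{\mu(11I)}{\mu(J)}\geq D_{i+3g}-D_i\geq q^{3g}-1.$$
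Also $\lambda(J)\geq\eta^{g+1}\lambda(I)$. The upper bound follows, because
$\eta^{-g}\exp(-q^{3g})$ is bounded in $g$.

\medskip
{\it Step 4: monotonicity.}
Let $0\leq y<z$. Let $u$ be the largest grid length not exceeding $(z-y)/8$,
and let $I\ni y$ and $J\ni z$ be grid intervals of length $u$. Then $11J$
lies to the right of the left endpoint of $I^+$. We have
$\mu(11J)\leq C\mu(I^+)$ and $\lambda(J)\asymp\lambda(I)$. Indeed, if
$u<1/4$, then $z-y<64u$, and we use (\ref{one}) and doubling. If $u=1/4$, we
use Part 3) of Proposition~\ref{P1} and $\lambda(I)=\lambda(J)=1$. By
(\ref{hb}), $h(z)\leq Ch(y)$.

By Step 2 there is a continuous function $\tilde h\asymp h$. Let $V(x)$ be
the maximum of $\log(\tilde h(0)/\tilde h(y))$ over $y$ between $0$ and $x$.
Then $e^{-V}\asymp h$. So $e^V\mu\asymp\lambda$ is doubling, and we rename
it $\lambda$. Proposition~\ref{P2} is proved.

\medskip
It remains to verify the inequalities in (c). Let $0<r\leq R\leq x$, and put
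$D(r)=V(x)-V(x-r)$ and $x'=x-r/3$. Monotonicity of $V$ and doubling give
$N(x',r/3)\leq C+D(r)$. By (\ref{far}),
$$R^2\leq(R/x)^\gamma x^2\leq C(R/r)^\gamma(1+D(r)).$$
Suppose first that $R\leq x/4$, and let $y=x+R+r/3$. Then
$$\log\frac{m(x',r/3)}{m(y,r/3)}\geq V(x+R)-V(x)-C\log\frac{2R}r.$$
So (\ref{H}), with $2R$ in place of $R$, gives (\ref{V}). Now let $R>x/4$.
Apply the case just proved at the points $5x/4$, $3x/2$ and $7x/4$, with
both radii equal to $x/4$. This gives
$V(2x)-V(x)\leq C(1+V(5x/4)-V(x))$. Applying it once more at $x$, with radii
$\min(r,x/4)$ and $x/4$, gives (\ref{V}).

Taking $r=R=x$ in (\ref{V}) yields
\begin{equation}
\label{Vlow}
V(x)\geq x^2/L-1.
\end{equation}
Hence $\int e^{-V/2}d\lambda<\infty$ and $\mu[x,\infty)\leq Ce^{-V(x)/2}$
for $x\geq0$. By (\ref{G}), $V(x)\leq C(1+x^2)$.

\subsubsection{Proof that (c) implies (a)}

By Lemma~\ref{L3}, it is enough to find an attainable law $\nu\asymp\mu$.

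\medskip
{\it Step 1: regularity of $V$.}
For $x>0$ put $D(r)=V(x)-V(x-r)$ and $\omega(t)=V(x+t)-V(x-t)$. If
$3t\leq x$, then (\ref{V}) at the point $x-t$ with both radii $2t$ gives
$\omega(t)\leq L(1+\omega(3t)-\omega(t))$. Equivalently,
$\omega(3t)-L\geq3^\alpha(\omega(t)-L)$, where
$\alpha=\log_3(1+1/L)\in(0,1)$. Also $\omega(r)\leq(L+1)(1+D(r))$. By
iteration,
\begin{equation}
\label{holder}
V(x+R)-V(x-R)\leq C+C(R/r)^\alpha(1+D(r)),\quad 0<R\leq r\leq x.
\end{equation}

\medskip
{\it Step 2: scales.}
For each integer $j\geq1$ choose $x_j>0$ with $V(x_j)=j$. Fix a large $j$
and write $x=x_j$, so that $x^2\asymp j$. The constants below do not depend
on $j$.

For $i\geq0$ let $a_i=16^{i+3}$. If $a_i\leq j$, let $r_i$ be the least $r$
with $D(r)=a_i$. Otherwise let $r_i=x$. Define
$$d_i=\max_{l\geq0}\,r_l\min\left(16^{(i-l)/\gamma},16^{(i-l)/\alpha}\right),
\qquad v_i=d_i^2/16^i.$$
With $H=16^{1/\alpha}$ we have
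\begin{equation}
\label{ratios}
d_i\geq r_i,\qquad 4<\frac{d_{i+1}}{d_i}\leq H,\qquad
1<16^{2/\gamma-1}\leq\frac{v_{i+1}}{v_i}\leq H^2.
\end{equation}
This is where $\gamma<2$ is essential. If $l$ attains the maximum that
defines $d_i$, then considering $l\leq i$ and $l>i$ separately gives
\begin{equation}
\label{maxim}
a_l(d_i/r_l)^\gamma\leq a_i,\qquad a_l(d_i/r_l)^\alpha\leq a_i.
\end{equation}
Since $D(r_l)\leq a_l$, inequality (\ref{V}) with $r=r_l$ and $R=x$ gives
$x^2\leq C16^i(x/d_i)^\gamma$, that is, $v_i\leq C(d_i/x)^{2-\gamma}$. In
particular $d_0^\gamma\leq Cx^{\gamma-2}$. So there is $j_0\geq2$ such that
$d_0\leq1<x$ for $j\geq j_0$, which we now assume.

Let $p\geq1$ be the first index with $d_p\geq x$. Then $d_p\leq Hx$. Also
$r_{p-1}<x$, so $a_{p-1}\leq j$. Hence
\begin{equation}
\label{top}
16^p\leq j/256,\qquad v_p\asymp1,\qquad v_0+\dots+v_i\asymp v_i.
\end{equation}
Finally,
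\begin{equation}
\label{ascent}
V(x+R)-j\leq C\left(16^i+R^2/v_i\right),\quad R\geq0,\ 0\leq i\leq p.
\end{equation}
For $R\leq x$ this follows from (\ref{V}) or (\ref{holder}) with $r=r_l$,
and from (\ref{maxim}). For $R>x$ it follows from $V(x+R)\leq CR^2$ and
$v_i\leq C$.

\medskip
{\it Step 3: a model aimed at $x_j$.}
Let $\eps\in(0,1)$ be chosen in Step 4. Divide time into consecutive stages
$i=p,p-1,\dots,0$ of lengths $v_i$, and start from $X_0=0$.

During a stage $i\geq1$ the volatility is $1$. The corridor of this stage
has half-width $h_i=\min(d_{i-1}/2,1)$. Its centre moves linearly from the
position of $X$ at the start of the stage to the point $x-d_{i-1}$. If $X$
hits the boundary of the corridor at a point $\xi$, it is {\it released}.
This means that for all the remaining time it follows the model of
Lemma~\ref{L4} with terminal law $\K_{\eps v_i}(\xi,\cdot)$. If $X$ reaches
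stage $0$ unreleased, it is released at once, with $i=0$.

At a release in stage $i$ the remaining time is $\asymp v_i$, so the
volatility afterwards is $\asymp\sqrt\eps$. The total time is $\asymp1$.
After a linear change of time we obtain a model on $[0,1]$ whose volatility
bounds do not depend on $j$. Let $\nu_j$ be its terminal law.

A stage $i\geq1$ starts from a point of $[x-2d_i,x-d_{i-1}]\cap[-1,\infty)$.
Therefore the release points in stage $i$ satisfy
\begin{equation}
\label{xi}
\max(-2,x-3d_i)\leq\xi\leq x,\qquad\mbox{and}\quad\xi\leq x-d_{i-1}/2\
\mbox{ if }i\geq1.
\end{equation}
The Cameron--Martin formula and symmetry give
$$\P\Big(\sup_{t\leq v}|W_t-bt|<h\Big)\geq
e^{-b^2v/2}\,\P\Big(\sup_{t\leq v}|W_t|<h\Big)\geq
e^{-b^2v/2-\pi^2v/(8h^2)}.$$
In stage $i$ we have $|b|\leq2d_i/v_i+1/2$. So the conditional probability
of passing this stage unreleased is at least
$\exp(-4\cdot16^i-Cv_i-C16^{-i})$. Let $P_i$ be the probability of reaching
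stage $i$ unreleased. Then $P_p=1$ and
\begin{equation}
\label{Pi}
P_i\leq Ce^{5\cdot16^i}P_0.
\end{equation}
Define $\theta_j=e^{-j}\ell(x,d_0)/P_0$. By (\ref{top}) and (\ref{Pi}),
$\theta_j\leq Ce^{-j/2}$.

\medskip
{\it Step 4: comparison with $\mu$.}
We show that
\begin{equation}
\label{compare}
\theta_j\nu_j\geq c\mu\ \mbox{ on }[x_{j-1},x_j],\qquad
\theta_j\nu_j\leq Ce^{-|V-j|/2}\mu\ \mbox{ on }\R.
\end{equation}
By (\ref{kernel}), releases in stage $0$ give
$\theta_j\nu_j\geq c_\eps e^{-j}\lambda$ on $[x-d_0,x]$. This interval
contains $[x_{j-1},x_j]$, which proves the first inequality.

For $\xi$ as in (\ref{xi}), doubling gives
$$\ell(x,d_0)\leq\ell(\xi,4d_i)\leq C_\eps e^{16^i}\ell(\xi,\sqrt{\eps v_i}),$$
because $d_i/\sqrt{v_i}=4^i$. By (\ref{kernel}) and (\ref{Pi}),
$$\theta_j\frac{d\nu_j}{d\lambda}(y)\leq C_\eps e^{-j}\sum_{i=0}^p\sup_\xi
\exp\left(6\cdot16^i-\frac{(y-\xi)^2}{4\eps v_i}\right).$$
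Put $g(y)=V(y)-j+|V(y)-j|/2$. The second inequality in (\ref{compare})
follows if, for a small $\eps$ independent of $j$,
\begin{equation}
\label{claim}
7\cdot16^i+g(y)\leq C+\frac{(y-\xi)^2}{4\eps v_i}.
\end{equation}

Let $y<0$. Then $|y|\leq|y-\xi|+2$ and $g(y)\leq\frac32V(y)-\frac j2$, while
$7\cdot16^i\leq j/2$. So the left side of (\ref{claim}) is at most
$C+C(y-\xi)^2$. This suffices, since $v_i\leq C$.

Let $y\geq0$. By (\ref{ascent}) and monotonicity of $V$,
$g(y)\leq C(16^i+(y-\xi)^2/v_i)$. This suffices if $i\leq1$. It also
suffices if $|y-\xi|\geq d_i/(4H)$, since then
$16^i\leq16H^2(y-\xi)^2/v_i$. In the remaining case $i\geq2$ and
$0\leq y<x-d_{i-1}/4<x-d_{i-2}$. Then $V(y)\leq j-a_{i-2}$, so
$g(y)\leq-8\cdot16^i$. This proves (\ref{claim}).

\medskip
{\it Step 5: mixing.}
By (\ref{compare}), the measure $\sum_{j\geq j_0}\theta_j\nu_j$ is at most
$C\mu$ on $\R$ and at least $c\mu$ on $[x_{j_0},\infty)$. The construction
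applies equally to the negative half-line, since the sign of the drift of
$X$ played no role. For small $v$, the law $\K_v(0,\cdot)$ is at most
$C\mu$, and it is at least $c\mu$ on the remaining bounded interval. Add the
three measures and divide by the total mass. The result is a mixture of
models with common volatility bounds, and so it is an attainable law
$\nu\asymp\mu$. Theorem~\ref{T1} is proved.

\subsection{Proof of Theorem \ref{T2}}

Let $\Otm_\nu(k)$ be the call price if $k\geq0$ and the put price
$\int(e^k-e^x)^+\nu(dx)$ if $k<0$. If the implied variance $w$ of a
normalised law $\mu$ is bounded above and away from zero, the Black--Scholes
formula gives
\begin{equation}
\label{wing}
\log\Otm_\mu(k)=-\frac{k^2}{2w(k)}+O(|k|),\quad|k|\to\infty.
\end{equation}
This implies (\ref{G}), because
\begin{align*}
\mu[k+1,\infty)&\leq\Otm_\mu(k)\leq
\Big(\mu[k,\infty)\int e^{2x}d\mu\Big)^{1/2},&k\geq0,\\
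\tfrac12e^k\mu(-\infty,k-1]&\leq\Otm_\mu(k)\leq\mu(-\infty,k],&k<0.
\end{align*}
Suppose in addition that $\mu=e^{-V}\lambda$ is as in (c). For every
$\delta>0$,
\begin{equation}
\label{shift}
V(y)\leq V(x)+\delta x^2+C_\delta\big(1+(y-x)^2\big),\quad x,y\in\R.
\end{equation}
Indeed, use (\ref{holder}) with $r=|x|$ if $|y-x|$ is a small enough
fraction of $|x|$, and $V(y)\leq L(1+y^2)$ otherwise. The lower bounds on
$\Otm_\mu$ above and (\ref{shift}) give
$\log\Otm_\mu(k)\geq-V(k)-o(k^2)$. Monotonicity of $V$ and (\ref{Vlow}) give
$\Otm_\mu(k)\leq C_\delta e^{-(1-\delta)V(k)}$. Hence, by (\ref{wing}),
\begin{equation}
\label{Vw}
V(k)=\frac{k^2}{2w(k)}+o(k^2).
\end{equation}
For $i\geq2$ we write $\mu=\mu_i=e^{-V}\lambda$ and
$\tilde\mu=\mu_{i-1}=e^{-\tilde V}\tilde\lambda$ whenever (c) is available.

\paragraph{Necessity.}
Condition 2) follows from Theorem~\ref{T1}. It\^o's formula applied to
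$\BS(X_t,k,\sigma_\pm^2(T_i-t))$ gives
$\sigma_-^2T_i\leq w_i\leq\sigma_+^2T_i$. It remains to bound $w_i-w_{i-1}$
from below for $i\geq2$. By (\ref{low}) and Jensen's inequality, this
continuous function is positive, so only large $|k|$ matter.

Fix $\eta\in(0,1)$. By (\ref{low}),
$$\mu[k,k+2]\geq ce^{-C(\eta k+2)^2}\tilde\mu[k-\eta k-1,k-\eta k].$$
Therefore $V(k)\leq\tilde V(k-\eta k)+C\eta^2k^2+O(k)$ as $k\to\infty$. By
(\ref{V}) for $\tilde V$, with $r=\eta k$ and $R=k$,
$$\tilde V(k)-\tilde V(k-\eta k)\geq\eta^\gamma k^2/L-1.$$
Since $\gamma<2$, a small $\eta$ gives $\tilde V(k)-V(k)\geq ck^2$ for large
$k$. By (\ref{Vw}), $w_i(k)-w_{i-1}(k)\geq c$ for large $k$. The case
$k\to-\infty$ is the same.

\paragraph{Sufficiency.}
By 1), every $\mu_i$ satisfies (\ref{G}), so it satisfies (a) and (c). Let
$i\geq2$. We construct a kernel $\Pi$ with $\tilde\mu\Pi=\mu$ such that each
$\Pi(x,\cdot)$ is the terminal law of a model with $X_0=x$, with volatility
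bounds independent of $x$. Concatenation then proves the theorem.

By 1) and (\ref{Vw}), $\tilde V(x)\geq V(x)+3\delta x^2-C$ for some
$\delta>0$. By (\ref{kernel}) and (\ref{shift}), for a fixed small $v$,
$$\K_v(x,\cdot)\leq Ce^{V(x)+2\delta x^2}\mu.$$
The factor on the right is $\tilde\mu$-integrable. The continuous function
$\Otm_{\tilde\mu}/\Otm_\mu$ is less than $1$ and tends to $0$ at infinity by
(\ref{wing}). So it is at most $1-2\eta$ for some $\eta\in(0,1/2)$.

Write $\tilde\mu=\mu_{\rm in}+\mu_{\rm out}$, where $\mu_{\rm in}$ is the
restriction to $[-B,B]$. Choose $B$ so large that
$\mu_{\rm out}\K_v\leq\eta\mu$, and let $\Pi=\K_v$ for $|x|>B$. The measure
$\mu^*=\mu-\mu_{\rm out}\K_v$ lies between $\mu/2$ and $\mu$. It has the
same mass and the same integral of $e^x$ as $\mu_{\rm in}$. By put-call
parity,
$$\Call_{\mu^*}-\Call_{\mu_{\rm in}}
=\Otm_\mu-\Otm_{\tilde\mu}-\Otm_{\mu_{\rm out}\K_v}+\Otm_{\mu_{\rm out}}
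\geq\eta\Otm_\mu>0.$$

Take a grid $-B=y_0<\dots<y_J=B$. Split each $x\in[-B,B]$ between its two
neighbouring grid points, preserving the mean of $e^x$. This maps
$\mu_{\rm in}$ to a measure $\hat\mu=\sum_lp_l\delta_{y_l}$ with all
$p_l>0$. If the grid is fine enough, $\Call_{\hat\mu}<\Call_{\mu^*}$ on
$[-B,B]$.

Choose laws $\rho_l\asymp\mu$ with $\int e^xd\rho_l=e^{y_l}$. They can be
obtained by mixing $\mu$ with its restrictions to $(-\infty,-B-1]$ and
$[B+1,\infty)$. For small $\theta>0$ the measure
$\mu^*-\theta\sum_lp_l\rho_l$ is positive, and its call prices dominate
those of $(1-\theta)\hat\mu$. On $[-B,B]$ this holds by compactness, and
elsewhere by Jensen's inequality. Strassen's theorem, in the variable $e^x$,
gives laws $\rho_l'$ with
$$\int e^xd\rho'_l=e^{y_l},\qquad
\sum_lp_l\big((1-\theta)\rho_l'+\theta\rho_l\big)=\mu^*.$$
The law $\Pi_l=(1-\theta)\rho_l'+\theta\rho_l$ lies between $\theta\rho_l$
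and $\mu^*/p_l$, so $\Pi_l\asymp\mu$. For $|x|\leq B$ let $\Pi(x,\cdot)$ be
the mixture of the two neighbouring $\Pi_l$ with the splitting weights. Then
$\mu_{\rm in}\Pi=\mu^*$, $\int e^y\Pi(x,dy)=e^x$, and
$\Pi(x,\cdot)\asymp\mu$ uniformly in $|x|\leq B$. Since $\mu$ is attainable,
Lemma~\ref{L3} provides the required models. Theorem~\ref{T2} is proved.

\subsection{Proof of Theorem \ref{T3}}

The assertion about smooth volatility is Lemma~\ref{L2}. We modify the
surface of that lemma until one of the inequalities (\ref{strict}) is an
equality almost everywhere.

Let $Q$ be a closed rectangle lying strictly between two maturities, and let
$\Call$ be smooth and satisfy (\ref{strict}) on $Q$. Put
$$a=\partial_t\Call-\sigma_1^2\A\Call,\qquad
b=\sigma_2^2\A\Call-\partial_t\Call,\qquad
\Delta(\Call)=\int_Q\min(a,b).$$
We claim that for every $\eps>0$ there is a smooth $\varphi$, supported in
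the interior of $Q$, such that $\Call+\varphi$ satisfies (\ref{strict}) and
\begin{equation}
\label{lam}
|\varphi|\leq\eps,\qquad\Delta(\Call+\varphi)\leq\eps,\qquad
\int_Q(|\partial_t\varphi|+|\A\varphi|)\leq2\Delta(\Call)+\eps.
\end{equation}

Let $g_0(t,k,\theta)$ be $1$-periodic in $\theta$, equal to $-a$ for
$0\leq\theta<b/(a+b)$ and to $b$ on the rest of the period. Its mean is
zero, and the mean of $|g_0|$ is $2ab/(a+b)\leq2\min(a,b)$. Mollify $g_0$ in
$\theta$, and multiply it by a smooth function $\chi(t,k)\in[0,1)$ supported
in the interior of $Q$. This gives a smooth function $g$ with zero mean in
$\theta$ and $-a<g<b$. It can be made arbitrarily close to $g_0$ in
$L^1(Q\times[0,1])$. Define
$$\varphi(t,k)=\frac1M\int_0^{Mt}g(t,k,\theta)\,d\theta.$$
As $M\to\infty$, both $\varphi$ and $\A\varphi$ are $O(1/M)$, and
$\partial_t\varphi=g(t,k,Mt)+O(1/M)$, uniformly on $Q$. So (\ref{strict})
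holds for large $M$. Since $\min(a+g_0,b-g_0)=0$, averaging over the fast
variable gives (\ref{lam}).

Cover the open strips between maturities by a locally finite family of such
rectangles with disjoint interiors. On each $Q$ apply the claim repeatedly,
with $\eps=2^{-l}\eps_Q$, $l=1,2,\dots$. Here $\eps_Q>0$ is smaller,
throughout $Q$, than both the distance from $t$ to the maturities and
$\Call(t,k)-(1-e^k)^+$. The latter is positive because $\A\Call>0$.

By (\ref{lam}), the surfaces converge locally uniformly to a continuous
function $\tilde\Call$ that agrees with $\Call$ at the maturities. Their
images under $\partial_t$ and $\A$ converge in $L^1_{\rm loc}$ on the open
strips. The limit is convex in $e^k$ and satisfies
$|\tilde\Call-\Call|\leq\Call-(1-e^k)^+$. Hence it has the same limits as
$\Call$ at zero and infinite strike, and the same slope at zero strike. So
it is a call surface. Almost everywhere, $\partial_t\tilde\Call$ equals
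$\sigma_1^2\A\tilde\Call$ or $\sigma_2^2\A\tilde\Call$. Let $D$ be a Borel
version of the set of points $(t,e^k)$ where the first equality holds, and
apply Part 1) of Lemma~\ref{L2}. Theorem~\ref{T3} is proved.

\subsection{Proofs of Lemmas \ref{L1}--\ref{L4}}
\label{lemmas}

{\it Proof of Lemma \ref{L1}.}
These estimates are standard, and we give the argument because $X$ need not
be Markov. If $R\geq\sigma_+^2s$, then (\ref{up}) is the exponential
martingale inequality. Otherwise $R^2/s$ is bounded and there is nothing to
prove.

For (\ref{low}) we first show that, for some $c_0>0$ and all $z$ and
$u\leq T-\theta$,
\begin{equation}
\label{onestep}
\P(|X_{\theta+u}-z|\leq\sqrt u\mid\F_\theta)\geq c_0\quad\mbox{on }
\{|X_\theta-z|\leq2\sqrt u\}.
\end{equation}
After translation and scaling, $\theta=z=0$ and $u=1$, and the drift remains
bounded. Let $\xi_t=((3-2t)^2-X_t^2)^+$. Since $X_t^2\geq1-\xi_t$, the drift
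of $\xi_t^3$ is at least
$12\sigma_-^2\xi_t-C\xi_t^2\geq-C'\xi_t^3$. So $e^{C't}\xi_t^3$ is a
submartingale. As $\xi_0\geq5$ and $\xi_1\leq1_{\{|X_1|\leq1\}}$,
(\ref{onestep}) follows.

Now condition on $\F_\tau$. Apply (\ref{onestep}) on
$l=1+\lceil2(X_\tau-y)^2/s\rceil$ steps of length $s/(2l)$, with targets
equally spaced from $X_\tau$ to $y$. Then apply it with target $y$ on steps
of lengths $s/4,s/8,\dots,s/2^p,s/2^p$, where $p\geq2$ is the least integer
with $s/2^p\leq\rho^2$. The probability in (\ref{low}) is at least
$c_0^{l+p}$. Lemma~\ref{L1} is proved.

\medskip
{\it Proof of Lemma \ref{L2}.}
1) This is Dupire's argument \cite{Dupire}. We have
$p_t=2e^{-k}\A\Call(t,\cdot)$ as distributions, so $p_t$ is weakly
continuous. Applying $2e^{-k}\A$ to the equation gives
$\partial_tp=\frac12(\partial_k^2+\partial_k)(\sigma^2p)$ between
maturities. By weak continuity this holds on $[0,T_n]$. It is the
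Fokker--Planck equation of $X$, and the first two results quoted at the
start of Section~\ref{proofs} apply.

2) For the given model let $G(t,v,k)=\E\,\BS(X_t,k,v)$. For $v>0$ we have
$\partial_v\BS=\A\BS=\frac12(\partial_x^2-\partial_x)\BS>0$. By It\^o's
formula, for almost every $t$,
$$\partial_vG=\A G>0,\qquad
\sigma_-^2\A G\leq\partial_tG\leq\sigma_+^2\A G.$$
Let $v(t)$ be a continuous function that vanishes at $T_0,\dots,T_n$ and is
smooth and positive elsewhere, with $|v'|\leq\eps<1$. Let $\psi$ be a smooth
probability density supported in $(-1,1)$. Define
$$\Call(t,k)=\int G(t+uv(t),v(t),k)\,\psi(u)\,du.$$
This is a call surface with the required values at the maturities. The
substitution $t'=t+uv(t)$ shows that it is smooth between them. Moreover,
$$\partial_t\Call=\int\big((1+uv')\partial_tG+v'\A G\big)\psi(u)\,du,$$
so (\ref{strict}) holds for small $\eps$. Lemma~\ref{L2} is proved.

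\medskip
{\it Proof of Lemma \ref{L3}.}
By Lemma~\ref{L2} we may assume that $S$ is a LVM whose volatility lies in
$[\sigma_-/2,2\sigma_+]$ and is smooth for $0<t<T$. Let
$$u(t,s)=\E(f(X_T)\mid S_t=s),\qquad z(t,s)=\E(S_Tf(X_T)\mid S_t=s),$$
and $\phi=z/u$. These functions are smooth for $0<t<T$ by interior parabolic
regularity, and $s/\kappa\leq\phi(t,s)\leq\kappa s$.

Start two independent copies $S$ and $S'$ at time $t\in(0,T)$ from $s<s'$.
Let $E$ be the event that they do not meet during $[t,T]$. The processes
$$z(\theta,S'_\theta)u(\theta,S_\theta)-z(\theta,S_\theta)u(\theta,S'_\theta)
\quad\mbox{and}\quad S'_\theta-S_\theta$$
are martingales in $\theta$ that vanish when the copies meet. By optional
stopping,
\begin{align*}
u(t,s)u(t,s')\big(\phi(t,s')-\phi(t,s)\big)
&=\E\big(f(X_T)f(X'_T)(S_T'-S_T)1_E\big),\\
s'-s&=\E\big((S_T'-S_T)1_E\big).
\end{align*}
Since $S_T'>S_T$ on $E$, it follows that
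$\kappa^{-2}\leq\partial_s\phi\leq\kappa^2$.

Under the measure $f(X_T)\,d\P$, the variable $X_T$ has law $f\nu$, and
$Y_t=\phi(t,S_t)$ is the conditional expectation of $S_T$. By martingale
representation, $Y$ is continuous on $[0,T]$. It starts from
$\int e^xf\,d\nu$ and ends at $S_T$. Its volatility is
$\sigma(t,S_t)S_t\partial_s\phi/\phi$, which lies in the stated interval.
Lemma~\ref{L3} is proved.

\medskip
{\it Proof of Lemma \ref{L4}.}
Let $\pi_{v,z}$ be the law proportional to $e^{-(y-z)^2/(2v)}\lambda(dy)$,
and let $Y$ have this law. By doubling, the normalising constant is
$\asymp\ell(z,\sqrt v)$. Also $U=(Y-z)/\sqrt v$ satisfies
$\P(|U|>t)\leq Ce^{-t^2/4}$, and it falls in each of $[-2,-1]$ and $[1,2]$
with probability at least $c$. Let $\Phi(v,z)=\log\E e^Y$, and let $U'$ be
an independent copy of $U$. These bounds give $|\Phi(v,z)-z|\leq C\sqrt v$
and
$$\partial_z\Phi(v,z)=
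\frac{\E\big((e^{\sqrt vU}-e^{\sqrt vU'})(U-U')\big)}
{2\sqrt v\,\E e^{\sqrt vU}}\asymp1.$$
So there is a unique $z$ with $\Phi(v,z)=x$. Put $\K_v(x,\cdot)=\pi_{v,z}$.
Then (\ref{kernel}) follows from $|x-z|\leq C\sqrt v$.

Given $Y$, let $Z$ be a Brownian bridge from $z$ to $Y$ on $[0,v]$. By
Bayes' formula, the conditional law of $Y$ given the path of $Z$ up to time
$t<v$ is $\pi_{v-t,Z_t}$. Hence $S_t=\exp\Phi(v-t,Z_t)$ is a continuous
martingale in the filtration of $Z$, and it runs from $e^x$ to $e^Y$. Since
$Z$ has quadratic variation $t$, the volatility of $S$ is
$\partial_z\Phi(v-t,Z_t)\asymp1$. A linear change of time from $[0,v]$ to
$[0,s]$ completes the proof of Lemma~\ref{L4}.

\section{Two examples}
\label{examples}

In both examples the measure is multiplied by a function bounded above and
away from zero, so that it becomes a normalised law. This function can be
taken constant on any given bounded interval.

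The function $V(x)=x^2$ satisfies (\ref{V}) with $\gamma=1$ and $L=4$. So
$e^{-x^2}\lambda(dx)$ is attainable for every doubling $\lambda$. Doubling
measures can be singular (\cite{BA}). We thus recover the phenomenon of
\cite{FK}, and by Theorem~\ref{T3} it occurs already with two volatility
values.

Now let $F=\{0,1,2,4,8,\dots\}$, and consider $e^{-V(x)}dx$ with
$$V(x)=\int_0^{|x|}{\rm dist}(y,F)\,dy.$$
This density is unimodal, $V'$ is Lipschitz, and $V(x)\asymp x^2$ at
infinity, so (\ref{G}) holds. For $0<r\leq R\leq x$ we have
$$V(x+R)-V(x)\leq RV'(x)+R^2/2,\qquad
V(x)-V(x-r)\geq c\big(rV'(x)+r^2\big).$$
The second bound holds because $V'$ is $1$-Lipschitz and $[x-r/2,x]$
contains at most two points of $F$. Thus (\ref{V}) holds with $\gamma=2$.
However, $N(2^l,1)$ is bounded in $l$, which contradicts (\ref{far}). So no
elliptic model produces this law, and the restriction $\gamma<2$ in (c)
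cannot be relaxed.

\section{A note on prescribed volatility bounds}
\label{note}

Theorems~\ref{T1} and~\ref{T2} decide whether some pair of bounds
$\sigma_\pm$ is compatible with the data. They do not identify the optimal
bounds. Theorem~\ref{T3} widens a given band by an arbitrarily small amount,
and we do not know whether it holds with $\sigma_1=\sigma_-$ and
$\sigma_2=\sigma_+$. The proofs of Lemma~\ref{L3} and Proposition~\ref{P2}
use the order of the real line, so they do not cover several assets.

\end{document}
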